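\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{On Heegaard Splittings of Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frohman and Meeks showed that $\R^3$ has only one Heegaard surface of infinite genus, and hence only one isotopy class of one-ended, properly embedded minimal surfaces of infinite genus. We solve the corresponding problem for splittings of bounded geometry and isotopies which are uniformly bi-Lipschitz and move points a bounded distance. In the universal cover of any closed orientable aspherical 3-manifold, such splittings are classified by nets up to bounded displacement. Thus hyperbolic space has exactly one, while Euclidean space has splittings which are not related by any bi-Lipschitz homeomorphism. It follows that a uniformly non-flat minimal surface of bounded curvature in $\R^3$ is determined, up to such an isotopy, by the coarse position of its flat points. The main tools are Waldhausen's theorem and uniformly finite homology.
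\end{abstract}

\maketitle

\section{Introduction}

Most Heegaard surfaces of infinite genus which one meets come with geometry. The lift of a Heegaard surface from a closed 3-manifold to its universal cover has about the same complexity near every point, and so does a triply periodic minimal surface. Topology does not distinguish these surfaces: by a theorem of Frohman and Meeks \cite{FM97}, any two infinite genus Heegaard surfaces in $\R^3$ are ambient isotopic. The isotopy is built one compact set at a time, with handles brought in from farther and farther away, and there is no bound on how much it moves or distorts the space. This leaves the following question.

\begin{question}
When are two Heegaard surfaces of bounded geometry, or two minimal surfaces of bounded geometry, related by an ambient isotopy of bounded distortion and bounded displacement?
\end{question}

This paper gives a complete answer for Heegaard surfaces in the universal covers of closed aspherical 3-manifolds, and for uniformly non-flat minimal surfaces in $\R^3$. No periodicity of the surfaces is assumed.

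Here are informal versions of the definitions; the precise ones are in Section \ref{definitions}. Throughout, $M$ is a connected, orientable, open 3-manifold with a triangulation of bounded valence.

\begin{definition}
A Heegaard splitting $M=U\cup_S V$ is \defn{controlled} if there are discs which cut $U$ and $V$ into 3-balls of uniformly bounded diameter, and if $S$ and these discs meet the tetrahedra of $M$ in only finitely many patterns. It is \defn{uniformly stabilized} if, for some $R$, every metric ball of radius $R$ contains a trivial handle of $S$.
\end{definition}

\begin{definition}
A \defn{controlled isotopy} consists of finitely many rounds. In each round, isotopies taken from a finite list are performed simultaneously in non-overlapping regions of $M$.
\end{definition}

All the homeomorphisms in a controlled isotopy are bi-Lipschitz with a common constant, and they move points a uniformly bounded distance.

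\subsection{Main Results}
The first result is a controlled Reidemeister--Singer theorem, together with a uniqueness statement. The manifold $M$ is \defn{non-amenable} if the number of vertices in a finite set is at most a constant times the number of edges leaving that set.

\begin{thmA}
Any two controlled Heegaard splittings of $M$ are related by a controlled isotopy after a bounded number of stabilizations near each vertex. Furthermore, $M$ has a unique uniformly stabilized controlled splitting, up to controlled isotopy, if and only if $M$ is non-amenable.
\end{thmA}

In an amenable manifold, the way the genus is distributed in space is an invariant. A \defn{net} is a set of vertices, counted with bounded multiplicities, which comes within a bounded distance of every point. Two nets are \defn{equivalent} if some bijection between them moves points a bounded distance. In universal covers the distribution of genus is described by a net, and there is no other invariant.

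\begin{thmB}
Let $M$ be the universal cover of a closed, orientable, aspherical 3-manifold $N$. Recording the distribution of genus gives a bijection from the controlled Heegaard splittings of $M$, up to controlled isotopy, to the nets in $M$, up to equivalence. If $N$ is Euclidean, Nil or Sol, there are infinitely many classes. In all other cases, and in particular when $M=\mathbb H^3$, there is exactly one.
\end{thmB}

One consequence is that the Frohman--Meeks theorem is false in the bi-Lipschitz category of Euclidean space (Corollary \ref{bilip}). Another is a classification of minimal surfaces.

\begin{definition}
A \defn{minimal sponge} is a connected, properly embedded minimal surface $S\subset\R^3$ with bounded Gaussian curvature $K$, for which there are $R,\epsilon>0$ such that $\int_{S\cap B}|K|\geq\epsilon$ for every closed ball $B\subset \R^3$ of radius $R$. Its \defn{flat points} are the zeros of $K$. Each is counted as many times as the branching order of the Gauss map there.
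\end{definition}

\begin{thmC}
For minimal sponges $S$ and $T$ the following are equivalent.
\begin{enumerate}
\item There is an ambient isotopy from $S$ to $T$ through uniformly bi-Lipschitz homeomorphisms of uniformly bounded displacement.
\item Some homeomorphism of $\R^3$ of bounded displacement takes $S$ to $T$.
\item There is a constant $C$ such that, for every finite union $Q$ of unit lattice cubes,
\[
\Bigl|\int_{S\cap Q}K-\int_{T\cap Q}K\Bigr|\leq C\operatorname{area}(\partial Q).
\]
\item There is a bijection of bounded displacement from the flat points of $S$ to the flat points of $T$.
\end{enumerate}
\end{thmC}

\subsection{Outline}
Section \ref{examples} constructs controlled splittings from cell structures and defines their genus class. Section \ref{moving} shows how trivial handles can be redistributed. Section \ref{slides} applies Waldhausen's theorem in infinitely many small handlebodies at once, and proves Theorem A.

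Theorem B is proved in Section \ref{covers}. In the amenable case a splitting has only a limited supply of spare handles. The main point is that two splittings can be compared using handles only near the walls of a tiling by very large boxes.

Theorem C is proved in Section \ref{minimal}. The Appendix shows that a minimal sponge can be approximated by a controlled Heegaard surface.

\subsection{History}
Reidemeister \cite{Re33} and Singer \cite{Si33} proved that any two splittings of a closed 3-manifold have a common stabilization. Waldhausen \cite{Wa68} proved that splittings of $S^3$ are determined by their genus. In other manifolds many stabilizations may be needed; see, for example, \cite{HTT09}.

Frohman \cite{Fr90} showed that triply periodic minimal surfaces are topologically unique. Frohman and Meeks then classified the Heegaard surfaces in $\R^3$ \cite{FM97}, and later all properly embedded minimal surfaces \cite{FM08}. The idea of stabilizing a non-compact splitting by sliding in handles which it already has elsewhere is theirs. Taylor \cite{Ta07} extended their uniqueness theorem to splittings of other open manifolds which are stabilized in every end. The second part of Theorem A is a metric counterpart of that result.

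These theorems give no metric control. The only earlier results with such control that we know of concern periodic surfaces and come from a closed quotient, as in Boileau and Otal's classification of the splittings of the 3-torus \cite{BO90}. We do not know of a printed statement of the Question in the general form above.

Our invariant lies in the uniformly finite homology of Block and Weinberger \cite{BW92}, who showed that this homology vanishes in degree zero exactly for non-amenable spaces. Attie \cite{At94} studied PL manifolds of bounded geometry in high dimensions. The relation between uniformly finite homology and bijections of nets is due to Whyte \cite{Wh99}; see also Laczkovich \cite{La92}. Burago--Kleiner \cite{BK98} and McMullen \cite{Mc98} found nets in Euclidean space which are not bi-Lipschitz equivalent to a lattice. The Appendix is a uniform version of the Morse theory of mean convex domains developed by Sha \cite{Sh86} and Wu \cite{Wu87}.

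\subsection{Definitions}\label{definitions}

\subsubsection*{Control}
Except when discussing minimal surfaces, we work in the PL category. Fix a triangulation $\T_0$ of $M$ with a bounded number of simplices at each vertex. Give $M$ the path metric in which the simplices are regular, with edges of length one. If $M$ covers a closed manifold, $\T_0$ is lifted from it.

A family of compact polyhedra, tuples of polyhedra, or compactly supported PL isotopies is \defn{uniform} if each member is carried by a finite connected subcomplex of $\T_0$, and the pairs (subcomplex, member) fall into finitely many types under simplicial isomorphism. A closed subpolyhedron of $M$, or a subdivision of $\T_0$, is \defn{controlled} if its restrictions to the tetrahedra of $\T_0$ form a uniform family. Any finite collection of controlled polyhedra can be made into subcomplexes of a controlled subdivision, by working up through the skeleta. We write $\eta(X)$ for the second derived neighborhood of $X$ in such a subdivision, and $E(X)$ for the closure of $M-\eta(X)$.

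A \defn{round} is the union of a uniform family of ambient isotopies whose supports have disjoint interiors. A \defn{controlled isotopy} is a finite sequence of rounds. It takes controlled polyhedra to controlled polyhedra. Two elementary principles will be used repeatedly.

\begin{itemize}
\item \emph{Finiteness.} Given $r$ and finitely many controlled polyhedra, only finitely many configurations occur in subcomplexes of diameter at most $r$. So if some construction is possible within each of a collection of such subcomplexes, we can carry it out once for each type and obtain a uniform family.
\item \emph{Coloring.} Suppose that the sets in a family have uniformly bounded diameter, and that a bounded number of them meet each tetrahedron. Then for any $r$ the sets can be colored with finitely many colors so that two sets of the same color are more than $r$ apart. This is just a coloring of a graph of bounded valence.
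\end{itemize}

For instance, the usual proof of the uniqueness of derived neighborhoods moves vertices within their simplices. It therefore shows that $\eta(X)$ is independent of the subdivision up to controlled isotopy.

\subsubsection*{Heegaard Splittings}
A \defn{handlebody} is a connected orientable 3-manifold which is cut into 3-balls by a locally finite family of disjoint, properly embedded discs. Every compact piece obtained by cutting a handlebody along discs is again a handlebody. The copies of the discs on the boundary of a piece are its \defn{scars}.

A \defn{controlled Heegaard splitting} is a decomposition $M=U\cup_S V$, with $S=U\cap V=\partial U=\partial V$, with the following property. There are families $\Delta_U\subset U$ and $\Delta_V\subset V$ of disjoint, properly embedded discs which cut $U$ and $V$ into 3-balls of uniformly bounded diameter, and $S$, $\Delta_U$, $\Delta_V$ are controlled. We call these 3-balls \defn{chambers}. We refer to a splitting by its surface, and write $S\cong T$ if a controlled isotopy takes one splitting to the other, preserving the order of the two sides.

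A \defn{reducing ball} is a 3-ball which meets $S$ in an unknotted once-punctured torus. The splitting is \defn{uniformly stabilized} if there is an $R$ such that every metric $R$-ball contains a reducing ball.

\subsubsection*{Chains and Nets}
A \defn{chain} is a bounded integer-valued function $a$ on the vertices of $\T_0$. For a finite set $A$ of vertices, let $a(A)$ be the sum of $a$ over $A$, and let $\partial A$ be the set of edges with exactly one endpoint in $A$. We write $a\sim b$ if
\[
a(A)-b(A)=O(|\partial A|).
\]
Here and below, the implied constant is independent of $A$. The group of equivalence classes is the uniformly finite homology group $H_0^{uf}(M;\Z)$ \cite[Theorem 7.6]{Wh99}. Moving the units of a chain a bounded distance does not change its class, since only $O(|\partial A|)$ of them enter or leave $A$.

A \defn{net} is a non-negative chain whose support comes within a bounded distance of every point. Theorem \ref{Whyte} will show that, for nets, $\sim$ is the equivalence used in Theorem B. The manifold $M$ is \defn{non-amenable} if $|A|=O(|\partial A|)$. In that case all chains are equivalent. Otherwise, the constant chains $1,2,3,\dots$ are pairwise inequivalent.

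\section{Examples and the Genus Class}\label{examples}

\subsection{Splittings from Cell Structures}

\begin{definition}
A \defn{cell structure} is a pair $\Gamma\subset X$ of controlled polyhedra such that $\Gamma$ is a graph, the components of $X-\Gamma$ are open discs, and the components of $M-X$ are open 3-balls. These components are the 2-cells and 3-cells. They are required to have uniformly bounded diameter.
\end{definition}

Each 2-cell meets $E(\Gamma)$ in a disc, and these discs cut $E(\Gamma)$ into 3-balls, one in each 3-cell. So $M=\eta(\Gamma)\cup E(\Gamma)$ is a controlled splitting, which we denote by $S(\Gamma)$. The 1-skeleton and 2-skeleton of any controlled subdivision give an example. Lifts of splittings of closed manifolds are also controlled.

\begin{lemma}\label{connected}
Let $S$ be a controlled splitting. Every point of $M$ lies within a bounded distance of $S$. For each $r$ there is an $r'$ such that any two points of $S$ which are within $r$ of each other in $M$ are joined by a path in $S$ of length at most $r'$.
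\end{lemma}

\begin{proof}
The trace of a chamber on $S$ is the image of a sphere with the interiors of some disjoint discs removed. It is therefore non-empty and connected, and by finiteness its intrinsic diameter is bounded. If two closed chambers meet, then so do their traces. A path in $M$ of length $r$ meets a bounded number of chambers, and the union of their traces contains the required path.
\end{proof}

In particular $S$, $U$ and $V$ are connected, and so is the graph of any cell structure. The graph dual to $\Delta_U$ is quasi-isometric to $M$.

\begin{lemma}\label{cells}
Every controlled splitting satisfies $S\cong S(\Gamma)$ for some cell structure $(\Gamma,X)$.
\end{lemma}

\begin{proof}
Choose a point in each disc of $\Delta_U$. In each chamber of $U$, join the chosen points by an unknotted cone. By finiteness this can be done so that the union is a controlled graph $\Gamma$. Take a controlled subdivision in which $\Gamma$ is a full subcomplex. Let $f$ be the simplexwise linear function which is $0$ on $\Gamma$ and $1$ at all other vertices. Uniqueness of regular neighborhoods, applied first near the discs and then near the chambers, gives a controlled isotopy after which $U=f^{-1}[0,\frac12]$.

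Now $S$ is made of triangles and rectangles. Each simplex meeting $S$ is the join of a simplex in $\Gamma$ with a simplex disjoint from $\Gamma$, and the join segments identify $U-\Gamma$ with $S\times(0,\frac12]$. After another controlled isotopy, preserving $S$, we may assume that $\partial\Delta_V$ meets each rectangle in segments parallel to its sides. The join segments running from $\partial\Delta_V$ to $\Gamma$ then form a controlled polyhedron. Let $X$ be the union of this polyhedron with $\Gamma$ and $\Delta_V$. The pair $(M-\Gamma,X-\Gamma)$ is $(V,\Delta_V)$ with an open collar attached, so $(\Gamma,X)$ is a cell structure.
\end{proof}

\subsection{The Genus Class}
Let $S$ be a controlled splitting. Assign each disc of $\Delta_U$, and each chamber of $U$, to a nearest vertex of $\T_0$.

\begin{definition}
Let $\gamma(S)$ be the chain which counts $+1$ for each of these discs and $-1$ for each of these chambers. Its equivalence class is the \defn{genus class} of $S$.
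\end{definition}

For $S(\Gamma)$, we may count $+1$ for each edge and $-1$ for each vertex of $\Gamma$.

If $A$ is a finite set of vertices, let $A^*$ be the union of their open stars. Let $g(F)$ denote the sum of the genera of the components of a surface $F$. Note that $g(F)\leq g(F')$ when $F\subset F'$.

\begin{lemma}\label{genus}
We have $\gamma(S)(A)=g(S\cap A^*)+O(|\partial A|)$. In particular, the genus class depends only on the surface $S$. It contains a non-negative chain.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph dual to $\Delta_U$, and let $\Gamma_A$ be the subgraph spanned by the chambers assigned to $A$. Then $\gamma(S)(A)=-\chi(\Gamma_A)+O(|\partial A|)$. Since $\Gamma$ is infinite and connected, an edge of $\Gamma$ leaves each component of $\Gamma_A$. Hence $\Gamma_A$ has $O(|\partial A|)$ components, and
\[
\gamma(S)(A)=b_1(\Gamma_A)+O(|\partial A|).
\]
The part of $S$ lying on the chambers assigned to $A$ has genus $b_1(\Gamma_A)$. It differs from $S\cap A^*$ in $O(|\partial A|)$ simplices of a controlled triangulation, and each of these changes the genus by a bounded amount. This proves the estimate.

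For the last statement, choose a spanning tree of $\Gamma$ and an end of that tree. Cancel each vertex against the first edge on the ray from that vertex to the end. Different vertices use different edges.
\end{proof}

A quasi-isometry $h$ of $M$ acts on chains: $h_*a$ is obtained by moving the units at each vertex $v$ to a vertex $\bar h(v)$ nearest to $h(v)$.

\begin{proposition}\label{invariance}
Let $S$ and $T$ be controlled splittings. If a homeomorphism $h$ of $M$ is a quasi-isometry and $h(S)=T$, then $h_*\gamma(S)\sim\gamma(T)$. If $h$ has bounded displacement, then $\gamma(S)\sim\gamma(T)$.
\end{proposition}

\begin{proof}
Let $B$ be a finite set of vertices and let $A=\bar h^{-1}(B)$. Each edge of $\partial A$ is mapped to within a bounded distance of an edge of $\partial B$, so $|\partial A|=O(|\partial B|)$. (This also shows that $h_*$ respects $\sim$.)

Let $B_+$ be the set of vertices within $r$ of $B$. Let $B_-$ be the set of vertices farther than $r$ from every vertex outside $B$. For a suitable $r$, depending only on $h$, we have $B_-^*\subset h(A^*)\subset B_+^*$. Thus
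\[
g(T\cap B_-^*)\leq g(S\cap A^*)\leq g(T\cap B_+^*).
\]
The sets $B_+-B_-$ and $\partial B_\pm$ have $O(|\partial B|)$ elements. By Lemma \ref{genus}, both outer terms are $\gamma(T)(B)+O(|\partial B|)$, and the middle term is $(h_*\gamma(S))(B)+O(|\partial B|)$.
\end{proof}

\section{Moving Handles}\label{moving}

Let $S$ be a controlled splitting and $a$ a non-negative chain. Choose a uniform family of disjoint 3-balls, each meeting $S$ in a disc, with $a(v)$ balls assigned to each vertex $v$ and lying within a bounded distance of it. Stabilize $S$ once in each ball, using a uniform family of trivial handles. We denote the result by $S+a$.

We need the following result, which combines Theorems 4.1 and 7.6 of \cite{Wh99}.

\begin{theorem}[Whyte]\label{Whyte}
Two nets satisfy $a\sim b$ if and only if there is a bijection from the units of $a$ to the units of $b$ which has bounded displacement.
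\end{theorem}

\begin{lemma}\label{move}
Up to controlled isotopy, $S+a$ depends only on $a$ and on the controlled isotopy class of $S$. If $a$ and $b$ are nets with $a\sim b$, then $S+a\cong S+b$.
\end{lemma}

\begin{proof}
Suppose that the handles of two stabilizations of $S$ are matched by a bijection of bounded displacement. Shrink the balls so that the two families are disjoint from each other. By Lemma \ref{connected}, the discs in which two matched balls meet $S$ are joined by an arc in $S$ of bounded length. By detouring around the other discs, we can make the arc miss all the other balls.

Choose these arcs uniformly, and color them so that arcs of the same color are far apart. For one color at a time, slide each handle along its arc into the position of its partner. Each color is a round, so the two stabilizations are related by a controlled isotopy.

This shows that $S+a$ does not depend on the choice of balls. Together with Theorem \ref{Whyte}, it also proves the last statement. Finally, a controlled isotopy from $S$ to $T$ takes one of our families of balls for $S$ to such a family for $T$.
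\end{proof}

Taking the balls disjoint from $\Delta_U\cup\Delta_V$, we see that $S+a$ is controlled and that
\[
\gamma(S+a)\sim\gamma(S)+a,\qquad (S+a)+b\cong S+(a+b).
\]

\begin{lemma}\label{reserve}
If a controlled splitting $S$ is uniformly stabilized, then $S\cong S'+c$ for some controlled splitting $S'$ and some net $c$.
\end{lemma}

\begin{proof}
By finiteness, there is a uniform family of reducing balls with a member near each vertex. Pass to a maximal subfamily whose members are far apart compared with the diameters of the chambers. It still comes within a bounded distance of every point, so it determines a net $c$. Let $S'$ be the result of destabilizing in each of these balls. We must check that $S'$ is a controlled splitting.

For one of the balls $B$, let $H$ be the union of the chambers of $U$ which meet $B$. This is a compact handlebody whose frontier in $U$ consists of discs missing $B$. The handlebodies $H$ belonging to different balls are disjoint. Destabilizing replaces $H$ by a copy of one of the two pieces into which it is cut by the disc $\partial B\cap U$, so it is still a handlebody. Cut it into 3-balls along discs which miss its scars, choosing these uniformly. Do the same for $V$.
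\end{proof}

\section{Edge-Slides and Common Stabilizations}\label{slides}

\subsection{Adding Edges to a Spine}
Every Heegaard splitting of a compact handlebody is obtained by stabilizing the boundary-parallel one. This follows from Waldhausen's theorem \cite{Wa68} and Casson and Gordon's form of Haken's Lemma \cite{CG87}. Also, the spines of isotopic splittings are related by isotopies and edge-slides, in which the ends of edges may slide over the boundary. See \cite{ST93} for both facts. We use them in the following form.

\begin{lemma}\label{Waldhausen}
Let $H$ be a compact handlebody with a finite set of disjoint discs (scars) on its boundary. Let $G\subset H$ be a finite graph which meets $\partial H$ only in valence one vertices, away from the scars. Suppose that every component of $G$ meets $\partial H$ and that the exterior of $G$ is a handlebody. Then $G$ can be changed into a collection of small trivial arcs by edge-slides and isotopies which avoid the scars. The number of arcs is at most the number of edges of $G$.
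\end{lemma}

\begin{proof}
The union $\partial H\cup G$ is a spine of a Heegaard splitting of $H$. So there are slides and isotopies as required, except that they may cross the scars. During these moves the ends of the edges trace out finitely many paths on $\partial H$. Choose a point in the interior of each scar which is off these paths. The moving graph misses a neighborhood of the chosen points.

Now conjugate the moves by a homeomorphism of $H$ which is the identity on $G$ and shrinks each scar into that neighborhood. The new moves avoid the scars and end with boundary-parallel arcs. Since the scars are discs, the parallelisms can be pushed off them, and we use the parallelisms to make the arcs small. The number of arcs is $-\chi(G,G\cap\partial H)$.
\end{proof}

\begin{proposition}\label{add}
Let $(\Gamma,X)$ and $(\Gamma',X')$ be cell structures with $\Gamma\subset\Gamma'$. Let $Y$ be the union of $\Gamma$ and some of the 2-cells of $X$. Suppose that $\Gamma'\cap Y=\Gamma$ and that the components of $M-Y$ have uniformly bounded diameter. Then
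\[
S(\Gamma')\cong S(\Gamma)+a
\]
for a non-negative chain $a$. Each component $Z$ of $M-Y$ contributes to $a$, at a vertex near $Z$, at most the number of edges of $\Gamma'$ which meet $Z$.
\end{proposition}

\begin{proof}
Take all neighborhoods in a single controlled subdivision. Remove thin bicollars of the discs $Y\cap E(\Gamma)$ from $E(\Gamma)$. This leaves one compact handlebody $H_Z$ in each component $Z$ of $M-Y$. Let $G_Z=\Gamma'\cap H_Z$.

The graph $G_Z$ misses the scars. Each of its components meets $\partial H_Z$, because $\Gamma'$ is connected. Since $\Gamma'\cap Y=\Gamma$, the same discs are properly embedded in the handlebody $E(\Gamma')$. The exterior of $G_Z$ in $H_Z$ is one of the pieces into which they cut $E(\Gamma')$, so it is a handlebody.

Thus Lemma \ref{Waldhausen} applies. It gives an ambient isotopy, supported near $H_Z$, which takes $\eta(\Gamma)\cup\eta(G_Z)$ to $\eta(\Gamma)$ with trivial handles attached. The supports for different $Z$ can be taken disjoint, and by finiteness the isotopies can be chosen uniformly. Together they form one round.
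\end{proof}

\subsection{Refining a Cell Structure}
Let $(\Gamma,X)$ be a cell structure, and let $\T$ be a controlled subdivision in which $\Gamma$ and $X$ are subcomplexes. Given a set $\C$ of 3-cells, let $|\C|$ be the union of their closures and put
\[
\Gamma_\C=\Gamma\cup(\T^{(1)}\cap|\C|),\qquad X_\C=X\cup(\T^{(2)}\cap|\C|).
\]
Each side of a 2-cell faces a single 3-cell, so each 2-cell is either contained in $|\C|$ or disjoint from it. Hence $(\Gamma_\C,X_\C)$ is a cell structure. Its cells are the old cells outside $|\C|$, together with the open triangles and tetrahedra of $\T$ in $|\C|$. We say that it is obtained by \defn{refining $\C$ using $\T$}.

\begin{proposition}\label{refine}
There is a constant $k$, depending on $(\Gamma,X)$ and $\T$ but not on $\C$, such that
\[
S(\Gamma_\C)\cong S(\Gamma)+a,
\]
where $0\leq a\leq k$ and $a$ is supported within distance $k$ of $|\C|$.
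\end{proposition}

\begin{proof}
Let $D$ bound the diameters of the cells. Color the 3-cells with colors $1,\dots,m$ so that cells of the same color are more than $3D$ apart. Let $(\Gamma_j,X_j)$ be the result of refining those cells of $\C$ whose color is at most $j$.

To pass from $j-1$ to $j$, form $Y$ from $X_{j-1}$ by deleting every 2-cell which lies in the closure of a cell of $\C$ of color $j$. Then $\Gamma_j\cap Y=\Gamma_{j-1}$. A component of $M-Y$ is of one of two kinds. It may be a single 3-cell which misses $\Gamma_j$. Or it may be the union of one cell $z\in\C$ of color $j$ with the adjacent 2-cells and 3-cells.

So Proposition \ref{add} shows that $S(\Gamma_j)$ is a stabilization of $S(\Gamma_{j-1})$. The number of handles due to $z$ is at most the number of edges of $\T$ in the closure of $z$, and by Lemma \ref{move} we may assign them to a vertex nearest to $z$. Adding up these contributions gives the result.
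\end{proof}

\subsection{The Proof of Theorem A}
Let $S$ and $T$ be controlled splittings. By Lemma \ref{cells} we may assume that they come from cell structures. Choose a controlled subdivision $\T$ in which both structures are subcomplexes, and refine all the 3-cells of each. Proposition \ref{refine} gives non-negative chains $a$ and $b$ with
\[
S+a\cong S(\T^{(1)})\cong T+b.
\]
This is the first statement.

Suppose next that $M$ is non-amenable and that $S$ and $T$ are uniformly stabilized. By Lemma \ref{reserve}, $S\cong S'+c$ and $T\cong T'+d$, where $c$ and $d$ are nets. By the first statement, $S'+a\cong T'+b$ for some non-negative $a$ and $b$. All nets are equivalent, so Lemma \ref{move} gives
\[
S\cong S'+c\cong S'+(a+c)\cong T'+(b+c)\cong T'+d\cong T.
\]

Finally, suppose that $M$ is amenable. Adding the constant chains $1,2,3,\dots$ to any controlled splitting gives uniformly stabilized splittings with different genus classes. By Proposition \ref{invariance}, no two of them are related by a controlled isotopy. \qed

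\section{Splittings of Universal Covers}\label{covers}

In this section $M$ is the universal cover of a closed, orientable, aspherical 3-manifold $N$. Then $M$ is amenable if and only if $\pi_1N$ is amenable. We use two consequences of geometrization (see \cite{AFW15}). First, $M$ is homeomorphic to $\R^3$. Second, $\pi_1N$ is amenable if and only if $N$ is Euclidean, Nil or Sol, and in that case $N$ is finitely covered by a torus bundle over the circle.

\subsection{Finding Trivial Handles}

\begin{theorem}[Frohman--Meeks \cite{FM97}]\label{FM}
Any two Heegaard surfaces of infinite genus in $\R^3$ are ambient isotopic. In particular, every such surface has a reducing ball.
\end{theorem}

(One step of the original proof is corrected in \cite{Ta07}.)

\begin{proposition}\label{stabilized}
Every controlled splitting $S$ of $M$ is uniformly stabilized.
\end{proposition}

\begin{proof}
If not, there are points $x_n$ such that the ball of radius $n$ about $x_n$ contains no reducing ball. Choose deck transformations $g_n$ so that the points $g_nx_n$ lie in a compact set. The translates $g_n(U,V,\Delta_U,\Delta_V)$ have only finitely many possible intersections with each tetrahedron. So, after passing to a subsequence, they are eventually constant on every compact set. Since the chambers have bounded diameter, the limit is a controlled splitting $S_\infty$.

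If $S_\infty$ had finite genus, then the graph dual to its discs would be quasi-isometric to a tree. This graph is quasi-isometric to $M$, so $\pi_1N$ would be virtually free. That is impossible for a closed aspherical 3-manifold. So $S_\infty$ has infinite genus, and by Theorem \ref{FM} it has a reducing ball. For large $n$ this is a reducing ball for $g_nS$ which lies within $n$ of $g_nx_n$, a contradiction.
\end{proof}

\subsection{Large Boxes}
The next proposition compares two splittings using fewer handles than any given net provides.

\begin{proposition}\label{boxes}
Suppose that $M$ is amenable. Let $S_1,S_2$ be controlled splittings and let $c_1,c_2$ be nets. Then there are a controlled splitting $S_0$ and non-negative chains $a_i,b_i$ such that, for $i=1,2$:
\begin{enumerate}
\item[(i)] $S_i+a_i\cong S_0+b_i$;
\item[(ii)] each of $c_i-a_i$ and $c_i-\gamma(S_0)$ is equivalent to a net.
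\end{enumerate}
\end{proposition}

The proof has three steps. We tile $M$ by boxes. We then refine both splittings near the walls, and apply Proposition \ref{add} inside the boxes. Last, we count handles.

\begin{proof}
\emph{Step 1.} We may replace $N$ by a torus bundle. Identify $M$ with $\R^2\times\R$ so that the deck group is generated by the translations $\Z^2$ and a map $\tau(x,t)=(\phi x,t+1)$ with $\phi\in SL_2(\Z)$. For positive integers $L$ and $n$, let
\[
P=\R^2\times L\Z,\qquad
Q_n=\bigcup_{j\in\Z}\tau^{jL}\Bigl(\bigl((n\Z\times\R)\cup(\R\times n\Z)\bigr)\times[0,L]\Bigr),
\]
and let $X_0=P\cup Q_n$. These sets are invariant under the subgroup $G$ generated by $n\Z^2$ and $\tau^L$. Since $G$ has finite index $n^2L$, they are controlled. Note that $Q_n\subset Q_1$.

Call the $G$-translates of $[0,n)^2\times[0,L)$ \defn{boxes}. They partition $M$, and their interiors are the components of $M-X_0$. Each box is a fundamental domain for $G$, so it contains at least $n^2L$ vertices.

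Modulo $G$, the set $P$ consists of $n^2$ translates of a unit square, and $Q_n$ consists of $2n$ translates of two compact walls which depend only on $L$. So, for any $r$, a box contains
\begin{equation}\label{count}
\begin{split}
&\text{at most } C(r)\,n^2 \text{ vertices within $r$ of } P, \text{ and}\\
&\text{at most } C(r,L)\,n \text{ vertices within $r$ of } Q_n.
\end{split}
\end{equation}

\emph{Step 2.} By Lemma \ref{cells}, we may assume that $S_i$ comes from a cell structure $(\Gamma_i,X_i)$. Choose a controlled subdivision $\T$ in which both structures and $\R^2\times\Z$ are subcomplexes. It does not depend on $L$ or $n$. Using $\T$, refine the 3-cells of $(\Gamma_i,X_i)$ whose closures meet $P$, and call the result $(\Gamma_i',X_i')$. The 3-cells of this structure whose closures meet $P$ are exactly the open tetrahedra of $\T$ whose closures meet $P$.

Next choose a controlled subdivision $\T'$ of $\T$ in which $Q_1$, and hence each $Q_n$, is a subcomplex. It depends on $L$ but not on $n$. Using $\T'$, refine the 3-cells of $(\Gamma_i',X_i')$ whose closures meet $Q_n$. Call the result $(\Gamma_i'',X_i'')$.

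The graph $\Gamma_0=\Gamma_i''\cap X_0$ is the union of:
\begin{itemize}
\item the edges of $\T$ in $P$;
\item the edges of $\T'$ in $Q_n$;
\item the edges of $\T'$ in $P$ which lie in a closed tetrahedron of $\T$ meeting $Q_n$.
\end{itemize}
This description does not depend on $i$. Each component of $X_0-\Gamma_0$ is an open triangle of $\T$ or of $\T'$. Hence $(\Gamma_0,X_0)$ is a cell structure, whose 3-cells are the open boxes. Let $S_0=S(\Gamma_0)$.

Apply Proposition \ref{refine} twice, and then Proposition \ref{add} with $Y=X_0$. We obtain
\[
S_i+a_i\cong S(\Gamma_i'')\cong S_0+b_i,
\]
which is (i).

\emph{Step 3.} Let $B$ be the set of vertices in a box. In this step, $\delta$ and $C_1$ denote positive constants independent of $L$, $n$ and $B$. The constant $C_2$ may depend on $L$, but not on $n$ or $B$.

The constant in the first application of Proposition \ref{refine} is independent of $L$ and $n$. The constant in the second is independent of $n$. So \eqref{count} gives
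\[
a_i(B)\leq C_1n^2+C_2n.
\]
The same bound holds for $\gamma(S_0)(B)$, by counting the edges in the list above. (An edge of $\T$ which lies in no tetrahedron meeting $Q_n$ is counted once, without being subdivided.)

Choose $r$ so that every point is within $r$ of the support of each $c_i$. A vertex of $B$ which is farther than $r$ from $X_0$ is within $r$ of a unit of $c_i$ in $B$, and each unit serves a bounded number of vertices. So \eqref{count} also gives
\[
c_i(B)\geq\delta n^2L-C_1n^2-C_2n.
\]

First choose $L$ with $\delta L>2C_1+1$. Then choose $n>2C_2$. The chains $c_i-a_i$ and $c_i-\gamma(S_0)$ now have positive sum over every box. Moving all the units in each box to one vertex of that box turns each of them into a net. The boxes have uniformly bounded diameter, so this proves (ii).
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{stabilized} and Lemma \ref{reserve}, every controlled splitting has the form $S'+c$ with $c$ a net. By Lemma \ref{genus}, its genus class therefore contains a net. By Proposition \ref{invariance}, this class is unchanged by controlled isotopy. So the map in the theorem is well defined.

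If $M$ is non-amenable, there is only one class of nets. By Proposition \ref{stabilized} and Theorem A, there is also only one class of splittings.

Suppose then that $M$ is amenable, so that there are infinitely many classes of nets. Let $T_1$ and $T_2$ be controlled splittings with $\gamma(T_1)\sim\gamma(T_2)$. Write $T_i\cong S_i+c_i$ with $c_i$ a net, and apply Proposition \ref{boxes}. Let $e_i$ be a net with $e_i\sim c_i-a_i$. The nets $c_i$ and $a_i+e_i$ are equivalent, so by Lemma \ref{move},
\[
T_i\cong S_i+(a_i+e_i)\cong S_0+(b_i+e_i).
\]
Comparing genus classes shows that $b_1+e_1\sim b_2+e_2$. These are nets, so Lemma \ref{move} gives $T_1\cong T_2$. Thus the map is injective.

Given any net $c$, Proposition \ref{boxes} provides a controlled splitting $S_0$ and a net $e\sim c-\gamma(S_0)$. Then $\gamma(S_0+e)\sim c$, so the map is surjective.
\end{proof}

\begin{remark}
The genus class does not depend on which side of $S$ is called $U$. So in these manifolds a controlled isotopy can always interchange the two handlebodies.
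\end{remark}

\begin{corollary}\label{bilip}
There are controlled Heegaard surfaces $S$ and $T$ in Euclidean space, both of infinite genus, such that no bi-Lipschitz homeomorphism of $\R^3$ takes $S$ to $T$.
\end{corollary}

\begin{proof}
By \cite{BK98,Mc98}, there is a uniformly discrete, coarsely dense set $Y\subset\R^3$ which is not bi-Lipschitz equivalent to $\Z^3$. Regard $\Z^3$ and $Y$ as nets, by moving their points to nearby vertices. By Theorem B they represent the genus classes of splittings $S$ and $T$, and by Proposition \ref{stabilized} these have infinite genus.

Suppose that a bi-Lipschitz homeomorphism $h$ takes $S$ to $T$. By Proposition \ref{invariance} and Theorem \ref{Whyte}, there is a bijection $\Z^3\to Y$ at bounded distance from $h$. A bijective quasi-isometry between uniformly discrete spaces is bi-Lipschitz, so this contradicts the choice of $Y$.
\end{proof}

\section{Minimal Surfaces}\label{minimal}

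We now take $M=\R^3$, with the standard periodic triangulation whose vertex set is $\Z^3$. Its path metric is bi-Lipschitz equivalent to the Euclidean one.

\begin{lemma}\label{compact}
A minimal sponge $S$ has an embedded tubular neighborhood of constant radius. Every sequence of translates of $S$ has a subsequence converging smoothly, with multiplicity one, to a properly embedded minimal surface with no flat component.
\end{lemma}

\begin{proof}
The first statement holds for all connected, properly embedded minimal surfaces of bounded curvature in $\R^3$, by a theorem of Meeks and Rosenberg \cite{MR08}. Together with elliptic estimates, it gives the convergent subsequence. The limit still has total absolute curvature at least $\epsilon$ in every closed $R$-ball. If one component were a plane, then all components would be planes, by the halfspace theorem \cite{HM90}. This is impossible.
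\end{proof}

The next result is proved in the Appendix.

\begin{proposition}\label{sponge}
Let $S$ be a minimal sponge. There is a controlled Heegaard surface $\widehat S$ which is a normal graph over $S$, of small height and small Lipschitz constant.
\end{proposition}

Sliding along the normals of $S$ gives an ambient isotopy from $S$ to $\widehat S$ of the kind described in (1) of Theorem C.

For a finite set $A\subset\Z^3$, let $Q_A$ be the union of the cubes $v+[0,1)^3$ with $v\in A$. Let $F_S(v)$ be the number of flat points of $S$ in $v+[0,1)^3$, counted with multiplicity.

\begin{lemma}\label{flat}
The function $F_S$ is a net, and
\[
-\frac1\pi\int_{S\cap Q_A}K=4\gamma(\widehat S)(A)+O(|\partial A|)=F_S(A)+O(|\partial A|).
\]
\end{lemma}

\begin{proof}
Project a controlled triangulation of $\widehat S$ to $S$. The projected edges have bounded length and bounded geodesic curvature. Let $S_A$ be the union of the triangles which meet $Q_A$. It has $O(|\partial A|)$ boundary edges and no closed component. The Gauss--Bonnet theorem gives
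\[
\int_{S\cap Q_A}K=2\pi\chi(S_A)+O(|\partial A|)=-4\pi g(\widehat S\cap A^*)+O(|\partial A|).
\]
The first equality now follows from Lemma \ref{genus}.

In a conformal coordinate with metric $\lambda|dz|^2$, we have $K=-|q|^2/\lambda^2$, where $q\,dz^2$ is a constant multiple of the Hopf differential. The function $q$ is holomorphic, and it vanishes at each flat point $p$ to order equal to the multiplicity $n_p$. Hence, as distributions on $S$,
\begin{equation}\label{Lelong}
\Delta\log|K|=4K+4\pi\sum_p n_p\delta_p.
\end{equation}
By Lemma \ref{compact}, along any sequence of base points in $S$ the Hopf differentials subconverge to one which is not identically zero. So the number of flat points in a unit cube is uniformly bounded, and so is the integral of $\bigl|\log|K|\bigr|$ over the part of $S$ in a unit cube.

Take a smooth, compactly supported function whose $\Z^3$-translates form a partition of unity. Let $\psi$ be the sum of its translates by the elements of $A$. Outside a bounded neighborhood of $\partial A$, the function $\psi$ agrees with the characteristic function of $Q_A$. Its Laplacian on $S$ is bounded independently of $A$. Integrating \eqref{Lelong} against $\psi$ gives
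\[
4\int_{S\cap Q_A}K+4\pi F_S(A)=O(|\partial A|),
\]
which is the second equality.

By Theorem B, $\gamma(\widehat S)$ is equivalent to a net. So every lattice cube of large side $\ell$ contains at least $\delta\ell^3-C\ell^2$ flat points, for fixed $\delta,C>0$. Thus $F_S$ is a net.
\end{proof}

\begin{proof}[Proof of Theorem C]
Consider the condition
\begin{equation}\tag{$*$}
\gamma(\widehat S)\sim\gamma(\widehat T).
\end{equation}
By Lemma \ref{flat}, $(*)$ is equivalent to (3), and also to $F_S\sim F_T$. By Theorem \ref{Whyte}, the latter is equivalent to (4).

Clearly (1) implies (2). If (2) holds, then a homeomorphism of bounded displacement takes $\widehat S$ to $\widehat T$, and Proposition \ref{invariance} gives $(*)$. If $(*)$ holds, then $\widehat S\cong\widehat T$ by Theorem B. Combining this controlled isotopy with the isotopies from $S$ to $\widehat S$ and from $\widehat T$ to $T$ gives (1).
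\end{proof}

For a periodic surface, the total curvature in $Q$ is a constant times the volume of $Q$, up to an error of order $\operatorname{area}(\partial Q)$. We therefore have the following special case, in which the lattices need not be commensurable.

\begin{corollary}
Let $S$ and $T$ be connected, properly embedded minimal surfaces in $\R^3$ which are invariant under rank three lattices $\Lambda_S$ and $\Lambda_T$. They are related by an isotopy as in Theorem C if and only if
\[
\frac{\chi(S/\Lambda_S)}{\operatorname{vol}(\R^3/\Lambda_S)}=\frac{\chi(T/\Lambda_T)}{\operatorname{vol}(\R^3/\Lambda_T)}.
\]
\end{corollary}

\appendix
\section{Minimal Sponges are Controlled}

Here we prove Proposition \ref{sponge}. It would not be enough to know that the two sides of $S$ are handlebodies, since we need discs and chambers of bounded size. We obtain them from a Morse function, following the method of Sha \cite{Sh86} and Wu \cite{Wu87}.

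Let $U$ be the closure of one side of $S$, and let $\nu$ be the unit normal pointing into $U$. In Steps 1--3, ``uniform'' means that all bounds on sizes, separations and derivatives are independent of the position in $\R^3$.

\subsubsection*{Step 1: A strictly mean convex boundary}
Let $\sigma=-2K$ be the squared norm of the second fundamental form. The equation
\[
\Delta w=w-\sigma
\]
has a solution on $S$ with $0\leq w\leq\sup\sigma$, since these constants are a subsolution and a supersolution. By elliptic estimates, each derivative of $w$ is bounded.

We claim that $\inf w>0$. Otherwise, Lemma \ref{compact} gives a non-flat limit surface with a non-negative solution which vanishes at a point. By the strong maximum principle, that solution vanishes on the whole component. Then $\sigma=0$ on the component, which is a contradiction.

The function $u=1+w$ satisfies $\Delta u+\sigma u=w+\sigma w\geq\inf w$. The left side is the first variation of mean curvature in the direction $u\nu$. So, for small $s>0$, the normal graph $S'$ of $su$ bounds a region $U'\subset U$, and its principal curvatures with respect to the inward normal satisfy
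\[
\kappa_1+\kappa_2\geq c>0,\qquad|\kappa_i|\leq\kappa
\]
for some constants $c$ and $\kappa$. The surface $S'$ has a tubular neighborhood of some constant radius $\rho$. The distance $d$ to $S'$ is bounded on $U'$, say by $R'$, because $S$ meets every $R$-ball.

\subsubsection*{Step 2: A 2-convex function}
Let $\mu=\kappa+c$ and $f_0=e^{-\mu d}$. Fix $x$ in the interior of $U'$, let $p\in S'$ be a nearest point, and let $t=d(x)$. Then $t\kappa_i(p)\leq1$.

Choose a small surface $\Sigma$, tangent to $S'$ at $p$ and disjoint from the interior of $U'$, with principal curvatures $k_i=\kappa_i(p)-c/4$ at $p$. Since $tk_i<1$, the distance $d_\Sigma$ to $\Sigma$ is smooth near $x$. Also $d\leq d_\Sigma$ near $x$, with equality at $x$. So $e^{-\mu d_\Sigma}$ touches $f_0$ from below at $x$. The eigenvalues of its Hessian at $x$ are $\mu e^{-\mu t}$ times
\[
\frac{k_1}{1-tk_1},\qquad\frac{k_2}{1-tk_2},\qquad\mu.
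\]
Since $k_i/(1-tk_i)\geq k_i$, any two of these three numbers have sum at least $c/2$. Hence the trace of the Hessian on any plane is at least $c_1=\mu e^{-\mu R'}c/2$.

It follows that $f_0-c_1|x|^2/4$ is subharmonic on the intersection of every plane with the interior of $U'$. This property survives convolution. Convolving $f_0$ with a mollifier of small fixed radius, we obtain a smooth function $f$ on $\{d\geq\rho/4\}$ with the following properties:
\begin{itemize}
\item $f$ and each of its derivatives are bounded;
\item any two eigenvalues of its Hessian have sum at least $c_1$;
\item $f$ is $C^0$-close to $f_0$, and is $C^2$-close to $f_0$ on $\{\rho/4\leq d\leq3\rho/4\}$.
\end{itemize}
By the last property, $U$ is obtained from $U''=\{f\leq e^{-\mu\rho/2}\}$ by attaching a uniform collar.

\subsubsection*{Step 3: Discs}
We perturb $f$ slightly, so that the properties above persist with $c_1/2$ in place of $c_1$. The aim is to make $|\nabla f|+|\det\operatorname{Hess}f|$ bounded below by a positive constant.

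Cover a uniform neighborhood of $U''$ by small closed balls of one radius, colored with finitely many colors so that the doubles of balls of one color are disjoint. The restrictions of $f$ to the doubled balls, translated to the origin, form a precompact family in the $C^2$ topology. Being Morse on a closed ball is an open and dense condition. So a finite list of small perturbations, supported in the doubled balls, achieves a uniform lower bound on all the balls of the first color. Treat the other colors in turn, with perturbations small enough to preserve the bounds already obtained.

The critical points are now uniformly separated and have uniform Morse charts, outside which $|\nabla f|$ is bounded below. By adding a small constant near each critical point, we can arrange that there are only finitely many critical values. Since any two eigenvalues of the Hessian have positive sum, every critical point has index $0$ or $1$.

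So $U''$ is built in finitely many stages, one for each critical value. At each stage we attach a uniform family of 0-handles and 1-handles, and then a collar swept out by a uniform gradient-like flow in bounded time.

We construct the discs by induction on the stages. Push the boundaries of the existing discs off the feet of the new 1-handles, which may be taken uniformly thin. Add the cocores of the new 1-handles. Then extend all the discs across the collar. Each chamber after this stage is a new 0-handle or an old chamber, enlarged by a bounded distance.

After the last stage and the final collar, $U$ is cut into 3-balls of bounded diameter by discs $D$ which have disjoint, uniformly bi-Lipschitz bicollars $D\times[-1,1]$. In particular $U$ is a handlebody. The same argument applies to the other side $V$.

\subsubsection*{Step 4: PL approximation}
Subdivide the standard triangulation by its copy scaled by $1/n$. Near $S$, round the signed distance from $S$ at each vertex to the nearest odd multiple of $n^{-2}$, and extend linearly over the simplices. The resulting function differs from the signed distance by $O(n^{-2})$, and its gradient differs by $O(n^{-1})$. So for large $n$ its zero set $\widehat S$ is a normal graph over $S$, of small height and small Lipschitz constant. Only finitely many vertex values occur, so $\widehat S$ is controlled.

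Let $h$ be the bi-Lipschitz homeomorphism which slides $S$ to $\widehat S$ along the normals. It remains to replace the discs $h(D)$ by controlled ones. Take a controlled subdivision of small mesh in which $\widehat S$ is a subcomplex. Let $N_D$ be the union of the closed simplices of $h(U)$ which meet $h(D\times[-\frac12,\frac12])$. Then $N_D\subset h(D\times(-1,1))$. The frontier of $N_D$ in $h(U)$ is the disjoint union of two subcomplexes $F_-$ and $F_+$, distinguished by the sign of the collar coordinate.

The locally flat disc $h(D)$ separates $F_-$ from $F_+$ in $N_D$. Hence so does some PL disc which is properly embedded in $h(U)$. The triples $(N_D,F_-,F_+)$ form a uniform family, so by finiteness these PL discs can be chosen to form a controlled polyhedron.

A path in $h(U)$ which avoids the new discs cannot cross a bicollar. So each piece into which they cut $h(U)$ lies in the union of one old chamber and the adjacent bicollars. The pieces are therefore compact handlebodies of bounded diameter. Using finiteness once more, cut them into 3-balls along a uniform family of discs which miss their scars. Doing the same in $h(V)$ shows that $\widehat S$ is a controlled Heegaard surface. \qed

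\begin{thebibliography}{AFW15}

\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-Manifold Groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[At94]{At94} O. Attie, \emph{Quasi-isometry classification of some manifolds of bounded geometry}, Math. Z. 216 (1994), 501--527.

\bibitem[BW92]{BW92} J. Block and S. Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. 5 (1992), 907--918.

\bibitem[BO90]{BO90} M. Boileau and J.-P. Otal, \emph{Sur les scindements de Heegaard du tore $T^3$}, J. Differential Geom. 32 (1990), 209--233.

\bibitem[BK98]{BK98} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem[CG87]{CG87} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

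\bibitem[Fr90]{Fr90} C. Frohman, \emph{The topological uniqueness of triply periodic minimal surfaces in $\R^3$}, J. Differential Geom. 31 (1990), 277--283.

\bibitem[FM97]{FM97} C. Frohman and W. Meeks, \emph{The topological uniqueness of complete one-ended minimal surfaces and Heegaard surfaces in $\R^3$}, J. Amer. Math. Soc. 10 (1997), 495--512.

\bibitem[FM08]{FM08} C. Frohman and W. Meeks, \emph{The topological classification of minimal surfaces in $\R^3$}, Ann. of Math. 167 (2008), 681--700.

\bibitem[HTT09]{HTT09} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009), 2029--2050.

\bibitem[HM90]{HM90} D. Hoffman and W. Meeks, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990), 373--377.

\bibitem[La92]{La92} M. Laczkovich, \emph{Uniformly spread discrete sets in $\R^d$}, J. London Math. Soc. 46 (1992), 39--57.

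\bibitem[Mc98]{Mc98} C. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem[MR08]{MR08} W. Meeks and H. Rosenberg, \emph{Maximum principles at infinity}, J. Differential Geom. 79 (2008), 141--165.

\bibitem[Re33]{Re33} K. Reidemeister, \emph{Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 189--194.

\bibitem[ST93]{ST93} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. 295 (1993), 549--564.

\bibitem[Sh86]{Sh86} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986), 437--447.

\bibitem[Si33]{Si33} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933), 88--111.

\bibitem[Ta07]{Ta07} S. Taylor, \emph{On non-compact Heegaard splittings}, Algebr. Geom. Topol. 7 (2007), 603--672.

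\bibitem[Wa68]{Wa68} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.

\bibitem[Wh99]{Wh99} K. Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

\bibitem[Wu87]{Wu87} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.

\end{thebibliography}

\end{document}
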